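\documentclass{article}

\usepackage[margin = 1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\newtheorem{conjecture}[definition]{Conjecture}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\conv{\mathrm{conv}}
\def\Cl{\mathrm{Cl}}
\def\Stab{\mathsf{Stab}}

\title{Sharp stabbing counts for flats of codimension $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For any $n$ points in general position in $\R^d$, Bukh, Matou\v{s}ek and Nivasch found a flat of codimension $2$ meeting at least $\frac{d(d-1)}{(2d-1)^2}\binom{n}{3}-O(n^2)$ of the triangles they span. This constant was known to be optimal only for $d=2$ and $d=3$. We prove that it is optimal in every dimension, and we find the sharp constant when triangles are replaced by convex hulls of $m$ points. The main step is a description, valid in all codimensions, of the convex hulls that a flat can meet when the points form a rapidly increasing sequence on the moment curve.
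\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a set of $n$ points in $\R^d$ in general position, so that no hyperplane contains $d+1$ of them. Fix an integer $0 \leq k<d$. A $k$-flat $\Lambda \subseteq \R^d$, that is, an affine subspace of dimension $k$, \emph{stabs} a subset $S \subseteq X$ if $\Lambda \cap \conv(S) \neq \emptyset$. Write $s_m(X,\Lambda)$ for the number of $m$-element subsets of $X$ stabbed by $\Lambda$, and set
$$
\Stab_{d,k,m}(n)= \min_X \max_\Lambda s_m(X,\Lambda).
$$
The basic case is $m=d-k+1$, where the flat and the simplices have complementary dimensions.

\begin{definition}\cite{BMN}
The \textbf{stabbing constant} for $k$-flats in $\R^d$ is
$$
c_{d,k}= \liminf_{n \to \infty} \frac{\Stab_{d,k,d-k+1}(n)}{n^{d-k+1}}.
$$
\end{definition}

The positivity of $c_{d,0}$ is the first selection lemma of Boros--F\"uredi \cite{BF} and B\'ar\'any \cite{Barany}. Gromov \cite{Gromov} improved the lower bound by topological methods (see also \cite{Karasev}). Bukh, Matou\v{s}ek and Nivasch \cite{BMN} proved $c_{d,0} \leq (d+1)^{-(d+1)}$, and the sharp constant has recently been established by Norin (see \cite[\S 7]{Tv}). At the other extreme, halving hyperplanes give $c_{d,d-1}=1/4$.

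The problem of finding $c_{d,k}$ for the remaining $k$ was raised in \cite{BMN}. There it is proved that
\begin{equation}\label{eqn: BMN bound}
c_{d,d-2} \geq \frac{1}{24}\Big(1-\frac{1}{(2d-1)^2}\Big).
\end{equation}
For lines in $\R^3$, Bukh announced that \eqref{eqn: BMN bound} is an equality, and Daum-Sadon and Nivasch \cite{DN} confirmed this with computer assistance. For $d \geq 4$, the only upper bound we are aware of is $c_{d,d-2} \leq 1/24$, which makes no use of the choice of $X$ (see \cite[\S 1.2]{DN}).

We show that \eqref{eqn: BMN bound} is an equality for all $d$. As in \cite{BMN,BMN2,DN}, our point sets have rapidly increasing coordinates. The analysis in \cite{DN} proceeds by listing the combinatorial types of lines and maximizing a polynomial for each type. We avoid any such list by counting parameters: a flat which depends on $D$ parameters can only distinguish $D+1$ groups of our points.

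\subsection{Flats and the stretched moment curve}

\begin{notation}\label{notation: flats}
Let $\gamma(t)=(t,t^2,\ldots,t^d)$ be the moment curve and let $[n]=\{1,\ldots,n\}$. Given $k$, put
$$
r=d-k \quad \text{and} \quad D=(k+1)(d-k).
$$
Thus $r$ is the codimension of a $k$-flat and $D$ is the dimension of the space of $k$-flats. Given $t_1<\cdots<t_n$ and a $k$-flat $\Lambda$, choose an affine surjection $\pi: \R^d \to \R^r$ with $\pi^{-1}(0)=\Lambda$ and set
$$
w_i=\pi(\gamma(t_i)).
$$
We identify the point $\gamma(t_i)$ with its index $i$. Then $\Lambda$ stabs $S \subseteq [n]$ exactly when $0 \in \conv\{w_i \mid i \in S\}$.
\end{notation}

The next statement, which we call the block theorem, holds in every codimension.

\begin{theorem}\label{thm: blocks}
For all $d,n \geq 1$ there are real numbers $t_1<\cdots<t_n$ with the following property. For every $0 \leq k<d$ and every $k$-flat $\Lambda$, there is a partition
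$$
[n]=E \sqcup B_0 \sqcup \cdots \sqcup B_D
$$
into an exceptional set $E$ with $|E| \leq D$ and $D+1$ possibly empty blocks, such that:
\begin{enumerate}
\item[(i)] any $r$ or fewer of the vectors $w_i$ with $i \notin E$ are linearly independent;
\item[(ii)] for $S \subseteq [n] \smallsetminus E$, whether $\Lambda$ stabs $S$ depends only on the set of blocks that $S$ meets.
\end{enumerate}
\end{theorem}

We prove this in \S\ref{sec: blocks}. For the rest of the paper, $X_n=\{\gamma(t_1),\ldots,\gamma(t_n)\}$ denotes such a set. It lies on the moment curve and is therefore in general position.

The block theorem bounds $c_{d,k}$ by a quantity in which $n$ no longer appears.

\begin{definition}
For $M \geq r+1$, let $\lambda(r,M)$ be the maximum of
$$
\sum_{\substack{J \subseteq [M], \ |J|=r+1 \\ 0 \in \conv\{u_b \mid b \in J\}}} \ \prod_{b \in J} a_b
$$
over all vectors $u_1,\ldots,u_M \in \R^r$, any $r$ of which are linearly independent, and all weights $a_b \geq 0$ with sum $1$.
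\end{definition}

\begin{corollary}\label{cor: general bound}
For all $0 \leq k<d$ we have $c_{d,k} \leq \lambda(r,D+1)$.
\end{corollary}

\begin{example}
For $k=0$ we have $r=D=d$, and the sum defining $\lambda(d,d+1)$ has at most one term. The inequality between arithmetic and geometric means gives back the bound $c_{d,0} \leq (d+1)^{-(d+1)}$ of \cite{BMN}.
\end{example}

\subsection{Counts for flats of codimension \texorpdfstring{$2$}{2}}

When $k=d-2$ there are $D+1=2d-1$ blocks. This is also the number of hyperplanes in the equipartition used in \cite{BMN} to prove \eqref{eqn: BMN bound}, and as a result the two bounds match. For $m \geq 3$ put
$$
\theta_{d,m}=1-\frac{d^m-(d-1)^m}{(2d-1)^{m-1}}.
$$

\begin{theorem}\label{thm: main}
For fixed $d \geq 2$ and $m \geq 3$,
$$
\Stab_{d,d-2,m}(n)=\theta_{d,m}\binom{n}{m}+O(n^{m-1}).
$$
In particular, for every $d \geq 2$,
$$
c_{d,d-2}=\frac{d(d-1)}{6(2d-1)^2}=\frac{1}{24}\Big(1-\frac{1}{(2d-1)^2}\Big).
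$$
\end{theorem}

The proof occupies \S\ref{sec: counts}. The upper bound is the new part. The lower bound is that of \cite{BMN} for $m=3$, and follows from the same equipartition for larger $m$.

\begin{example}
The first values are
$$
c_{2,0}=\frac{1}{27}, \qquad c_{3,1}=\frac{1}{25}, \qquad c_{4,2}=\frac{2}{49}, \qquad c_{5,3}=\frac{10}{243}.
$$
The second of these now has a proof that needs no computer.
\end{example}

\begin{remark}
The number $\theta_{d,m}$ is the probability that $m$ independent uniformly random vertices of a regular $(2d-1)$-gon contain its center in their convex hull.
\end{remark}

\subsection{Further directions}

We do not determine $c_{d,k}$ for $1 \leq k \leq d-3$, and we do not expect Corollary \ref{cor: general bound} to be sharp in that range. For instance, the Gale dual of a hexagon shows $\lambda(3,7) \geq 1/216$, while the numerical computations of \cite{DN} with the stretched grid indicate that $c_{4,1} \leq 0.00458<1/216$.

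It would still be useful to make the corollary explicit. We propose the following weighted form of the upper bound theorem for polytopes.

\begin{conjecture}
For all $r \geq 1$ and $M \geq r+1$,
$$
\lambda(r,M) \leq \frac{1}{2^r(r+1)!}\prod_{i=1}^r \Big(1+\frac{2i-r-1}{M}\Big).
$$
\end{conjecture}

When $M-r$ is odd, equal weights on the Gale dual of a cyclic polytope attain the right-hand side. The cases $r=1$ and $M=r+1$ are immediate, and the case $r=2$ is Lemma \ref{lemma: planar} below with $m=3$.

\section{The block theorem}\label{sec: blocks}

We first prove Theorem \ref{thm: blocks} over a non-archimedean real closed field, where each $t_i$ can be taken infinitely larger than all powers of the previous ones. We use the following standard facts \cite[Chapters 1 and 5]{BCR}:
\begin{enumerate}
\item[$\bullet$] every ordered field has a real closure;
\item[$\bullet$] polynomials over a real closed field have the intermediate value property;
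\item[$\bullet$] every first-order formula in the language of ordered fields is equivalent, in all real closed fields at once, to a Boolean combination of sign conditions on polynomials with integer coefficients. In particular, a first-order sentence which holds in one real closed field holds in $\R$ (Tarski's transfer principle).
\end{enumerate}

\subsection{Comparability classes}

Order the field $\Q(T_1,\ldots,T_n)$ so that each $T_i$ is greater than every element of $\Q(T_1,\ldots,T_{i-1})$, and let $K$ be its real closure.

\begin{notation}
An element of $K$ is \emph{large} if it exceeds every integer. For $x \geq 1$ and $y$ large, write $x \prec y$ if $x^N<y$ for every positive integer $N$. Two large elements $x,y$ are \emph{comparable} if neither $x \prec y$ nor $y \prec x$. This is an equivalence relation, and $\prec$ totally orders its classes. We denote the class of $x$ by $\langle x \rangle$. For a subfield $L \subseteq K$, let $\Cl(L)$ be the set of classes of large elements of $L$.
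\end{notation}

By construction $\langle T_1 \rangle<\cdots<\langle T_n \rangle$ and $\Cl(\Q)=\emptyset$. If $x$ is large and $x \leq y$, then $y$ is large and $\langle x \rangle \leq \langle y \rangle$. If $y$ is large, then $x \prec y$ for every $x \geq 1$ which is not large, and the elements $x \prec y$ are closed under multiplication.

The following lemma is a special case of Abhyankar's inequality \cite{Abhyankar}, in the language of comparability classes used by Rosenlicht \cite{Rosenlicht}. We include the short proof.

\begin{lemma}\label{lemma: Abhyankar}
Let $L \subseteq K$ be a subfield and let $x_1,\ldots,x_s \in K$ be large elements whose classes are distinct and not in $\Cl(L)$. Then $x_1,\ldots,x_s$ are algebraically independent over $L$. Consequently, for subfields $L \subseteq L' \subseteq K$,
$$
|\Cl(L') \smallsetminus \Cl(L)| \leq \mathrm{trdeg}(L'/L).
$$
\end{lemma}

\begin{proof}
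Let $\rho=a x_1^{\beta_1}\cdots x_s^{\beta_s}$ with $a \in L \smallsetminus \{0\}$ and $\beta \in \Z^s \smallsetminus \{0\}$. We claim that $|\rho|$ or $|\rho|^{-1}$ is large. Let $x_j$ have the greatest class among the $x_i$ with $\beta_i \neq 0$, and put $b=\max(|a|,|a|^{-1}) \in L$. Since $\langle x_j \rangle \notin \Cl(L)$, there are two cases.
\begin{enumerate}
\item[$\bullet$] If $b \prec x_j$, then $y=b\prod_{i \neq j}x_i^{|\beta_i|}$ satisfies $y \prec x_j$. Inverting $\rho$ if necessary, assume $\beta_j>0$. Then $\rho^2 \geq x_j^2/y^2>x_j$.
\item[$\bullet$] If $x_j \prec b$, then $y=\prod_i x_i^{|\beta_i|}$ satisfies $y \prec b$. Inverting $\rho$ if necessary, assume $|a|=b$. Then $\rho^2 \geq b^2/y^2>b$.
\end{enumerate}
This proves the claim.

Now evaluate a non-zero polynomial with coefficients in $L$ at $(x_1,\ldots,x_s)$. The ratio of two of its terms has the form $\rho$. Hence the term of greatest absolute value exceeds every integer multiple of each other term in absolute value, and the sum is not zero.
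\end{proof}

\subsection{The blocks of a flat}

Let $\Lambda \subseteq K^d$ be a $k$-flat. For a suitable splitting of the coordinates into $x' \in K^k$ and $x'' \in K^r$, it is the zero set of a map
$$
\pi(x)=x''-Ax'-z,
$$
where $A$ is an $r \times k$ matrix and $z \in K^r$. Let $L \subseteq K$ be the field generated by the $(k+1)r=D$ entries of $A$ and $z$. Lemma \ref{lemma: Abhyankar} applied to $\Q \subseteq L$ gives
\begin{equation}\label{eqn: few classes}
|\Cl(L)| \leq D.
\end{equation}

\begin{definition}\label{def: blocks}
The \textbf{exceptional set} of $\Lambda$ is
$$
E=\{ i \in [n] \mid \langle T_i \rangle \in \Cl(L) \}.
$$
For $0 \leq b \leq D$, the \textbf{block} $B_b$ consists of those $i \notin E$ for which exactly $b$ classes of $\Cl(L)$ are smaller than $\langle T_i \rangle$.
\end{definition}

By \eqref{eqn: few classes}, these sets partition $[n]$ and $|E| \leq D$. Each block is an interval of the ordered set $[n] \smallsetminus E$.

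The next lemma says that two indices of one block cannot be told apart, even with the help of further points, as long as none of those lies between them. In model theory, statements of this kind are familiar from the study of indiscernible sequences in distal theories and of dp-rank (see \cite{Simon}).

\begin{lemma}\label{lemma: same sign}
Let $i<j$ belong to the same block and let $S \subseteq [n] \smallsetminus E$ be disjoint from $\{i,i+1,\ldots,j\}$. Then every non-zero polynomial $g(t)$ with coefficients in $L(T_s \mid s \in S)$ satisfies
$$
g(T_i)g(T_j)>0.
$$
\end{lemma}

\begin{proof}
Let $L_S$ be the field of elements of $K$ which are algebraic over $L(T_s \mid s \in S)$. Its transcendence degree over $L$ is at most $|S|$, and the $T_s$ already provide $|S|$ classes outside $\Cl(L)$. By Lemma \ref{lemma: Abhyankar},
$$
\Cl(L_S)=\Cl(L) \cup \{ \langle T_s \rangle \mid s \in S \}.
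$$
If $g(T_i)g(T_j) \leq 0$, then $g$ has a root $x \in K$ with $T_i \leq x \leq T_j$. This root is a large element of $L_S$ and $\langle T_i \rangle \leq \langle x \rangle \leq \langle T_j \rangle$. The class $\langle x \rangle$ is not in $\Cl(L)$, because $i$ and $j$ are non-exceptional and lie in the same block. It is not of the form $\langle T_s \rangle$ with $s \in S$, by the assumption on $S$. This is a contradiction.
\end{proof}

Put $w(t)=\pi(\gamma(t))$ and $w_i=w(T_i)$. The coordinates of $w(t)$ are polynomials in $L[t]$. If $\ell$ is a non-zero linear form on $K^r$, then $\ell \circ \pi$ is a non-constant affine function on $K^d$, and so
\begin{equation}\label{eqn: nonzero polynomial}
\ell(w(t)) \text{ is a non-zero polynomial in } t.
\end{equation}

\begin{lemma}\label{lemma: independence}
Any $r$ or fewer of the vectors $w_i$ with $i \notin E$ are linearly independent over $K$.
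\end{lemma}

\begin{proof}
Let $S \subseteq [n] \smallsetminus E$ have fewer than $r$ elements and let $i \notin E \cup S$. It is enough to show that $w_i$ is not in the span of the $w_s$ with $s \in S$. Choose a non-zero linear form $\ell$, with coefficients in $L(T_s \mid s \in S)$, which vanishes on these vectors. By Lemma \ref{lemma: Abhyankar}, $T_i$ is transcendental over that field. Therefore \eqref{eqn: nonzero polynomial} gives $\ell(w_i) \neq 0$.
\end{proof}

\begin{lemma}\label{lemma: simplices}
Let $S \subseteq [n] \smallsetminus E$ have $r+1$ elements and suppose that $\Lambda$ stabs $S$. Then:
\begin{enumerate}
\item[(a)] the elements of $S$ lie in distinct blocks;
\item[(b)] $\Lambda$ stabs every set consisting of one element from each of these blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a relation $\sum_{s \in S} \alpha_s w_s=0$ with $\alpha_s \geq 0$ not all zero. By Lemma \ref{lemma: independence}, all $\alpha_s$ are positive.

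Suppose that (a) fails. Since blocks are intervals, two consecutive elements $i<j$ of $S$ lie in the same block. The set $S'=S \smallsetminus \{i,j\}$ has $r-1$ elements, so there is a non-zero linear form $\ell$ with coefficients in $L(T_s \mid s \in S')$ which vanishes on $w_s$ for all $s \in S'$. Applying it to the relation, we get
$$
\alpha_i \ell(w_i)+\alpha_j \ell(w_j)=0.
$$
On the other hand, \eqref{eqn: nonzero polynomial} and Lemma \ref{lemma: same sign} give $\ell(w_i)\ell(w_j)>0$. This proves (a).

For (b), it suffices to replace one element of $S$ by another element of its block, and then to iterate. Write $S=\{s_0<\cdots<s_r\}$. By Lemma \ref{lemma: independence} and Cramer's rule, such a set is stabbed if and only if the $r+1$ non-zero numbers
$$
(-1)^h \det(w_{s_0},\ldots,\widehat{w_{s_h}},\ldots,w_{s_r}), \qquad 0 \leq h \leq r,
$$
all have the same sign. Replace $s_e$ by another element $s_e'$ of its block. By (a), no other element of $S$ lies between $s_e$ and $s_e'$ or equals $s'_e$. The determinant with $h=e$ does not change. For $h \neq e$, substitute $w(t)$ for the column $w_{s_e}$. The result is a non-zero polynomial in $t$ with coefficients in $L(T_s \mid s \in S \smallsetminus \{s_e\})$. By Lemma \ref{lemma: same sign}, it has the same sign at $T_{s_e}$ and at $T_{s_e'}$. So the new set is stabbed as well.
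\end{proof}

\subsection{Proof of Theorem \ref{thm: blocks}}

Take $t_i=T_i$ in $K$ and, for a given flat, the partition of Definition \ref{def: blocks}. Two choices of $\pi$ differ by a linear automorphism of $K^r$, so we may use the one fixed above. Property (i) is Lemma \ref{lemma: independence}.

By Carath\'eodory's theorem, which holds over any ordered field, a stabbed set $S \subseteq [n] \smallsetminus E$ contains a stabbed subset with at most $r+1$ elements. By (i), this subset has exactly $r+1$ elements. Lemma \ref{lemma: simplices} then shows that every set meeting the same blocks as $S$ contains a stabbed subset, and hence is stabbed. This is (ii). Thus the theorem holds with $K$ in place of $\R$.

For fixed $d$ and $n$, the theorem is a first-order sentence in the language of ordered fields. Indeed, a flat is given by the finitely many coefficients of $\pi$, there are finitely many choices of $k$, of the partition and of the subsets $S$, and both linear independence and membership in a convex hull are first-order conditions. By Tarski's transfer principle, the theorem holds over $\R$. \qed

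\begin{remark}
One can take $t_i=N^{N^i}$ for any integer $N$ which is large enough in terms of $d$ and $n$. After eliminating quantifiers, the property required of $(t_1,\ldots,t_n)$ depends only on the signs of finitely many integer polynomials. Both at $(T_1,\ldots,T_n)$ and at the sequence above, the sign of each of them is that of its lexicographically leading coefficient, with $t_n$ the most significant variable.
\end{remark}

\begin{notation}\label{notation: weights}
Suppose $n>D$ and let $\Lambda \subseteq \R^d$ be a $k$-flat, with a partition as in Theorem \ref{thm: blocks}. Put $n'=n-|E|$. For each non-empty block $B_b$, let $u_b$ be one of the vectors $w_i$ with $i \in B_b$, and let $a_b=|B_b|/n'$.
\end{notation}

\begin{proof}[Proof of Corollary \ref{cor: general bound}]
By (ii), a set $S \subseteq [n] \smallsetminus E$ is stabbed if and only if $0$ is in the convex hull of the vectors $u_b$ of the blocks it meets. By (i), this requires at least $r+1$ blocks. So the number of stabbed $(r+1)$-element subsets of $[n] \smallsetminus E$ is
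$$
(n')^{r+1}\sum_{\substack{|J|=r+1 \\ 0 \in \conv\{u_b \mid b \in J\}}} \ \prod_{b \in J} a_b .
$$
Assigning general vectors and weight zero to the empty blocks, we see that this is at most $\lambda(r,D+1)n^{r+1}$. At most $D\binom{n-1}{r}$ subsets of size $r+1$ meet $E$.
\end{proof}

\section{Counts in codimension \texorpdfstring{$2$}{2}}\label{sec: counts}

From now on $k=d-2$, so that $r=2$ and $D=2d-2$.

\subsection{Weighted configurations in the plane}

\begin{notation}
For $m \geq 3$, let
$$
\Phi(a)=\Big(\frac{1+a}{2}\Big)^m-\Big(\frac{1-a}{2}\Big)^m.
$$
This polynomial has non-negative coefficients and $\Phi(0)=0$. In particular it is convex on $[0,1]$. A substitution gives
\begin{equation}\label{eqn: theta}
1-\theta_{d,m}=(2d-1)\,\Phi\Big(\frac{1}{2d-1}\Big).
\end{equation}
\end{notation}

We say that $v \in \R^2$ is \emph{to the left} of $u$ if $\det(u,v)>0$, and \emph{to the right} of $u$ if $\det(u,v)<0$. Both bounds in Theorem \ref{thm: main} rest on the following classical observation.

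\begin{lemma}\label{lemma: first vector}
Let $U$ be a non-empty finite set of non-zero, pairwise linearly independent vectors in $\R^2$. Then $0 \notin \conv(U)$ if and only if some $u \in U$ has all the other vectors of $U$ to its left. Such a $u$ is unique. The same holds with right in place of left.
\end{lemma}

\begin{proof}
If $0 \notin \conv(U)$, then $U$ lies in an open half-plane bounded by a line through $0$, and we take its first vector in counterclockwise order. Conversely, given $u$, apply $\det(u,\cdot)$ to a convex combination equal to $0$. All coefficients except that of $u$ must vanish, which is impossible since $u \neq 0$. Uniqueness follows from $\det(u,v)=-\det(v,u)$.
\end{proof}

\begin{lemma}\label{lemma: planar}
Consider at most $M$ non-zero, pairwise linearly independent vectors $u_b \in \R^2$, with weights $a_b \geq 0$ of sum $1$. Draw $m$ of them independently according to these weights. The probability that the convex hull of the vectors drawn contains $0$ is at most
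$$
1-M\,\Phi(1/M).
$$
\end{lemma}

\begin{proof}
Let $p_b$ and $q_b$ be the total weights to the left and to the right of $u_b$, so that $p_b+q_b=1-a_b$. Put
$$
F_b(y)=(y+a_b)^m-y^m.
$$
Then $F_b(p_b)$ is the probability that $u_b$ is drawn and that all other vectors drawn are to its left. By Lemma \ref{lemma: first vector}, the probability $P$ that the convex hull misses $0$ is
$$
P=\sum_b F_b(p_b)=\sum_b F_b(q_b).
$$
Each $F_b$ has non-negative coefficients, hence is convex for $y \geq 0$. Averaging the two expressions gives
$$
P \geq \sum_b F_b\Big(\frac{1-a_b}{2}\Big)=\sum_b \Phi(a_b).
$$
Add zero weights until the last sum has $M$ terms. The convexity of $\Phi$ then gives $P \geq M\,\Phi(1/M)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

Put $M=2d-1$ and let $n$ be large. Implied constants depend only on $d$ and $m$.

\subsubsection{The upper bound}

Let $\Lambda$ be any $(d-2)$-flat, and use Notation \ref{notation: weights} for the set $X_n$. There are at most $D+1=M$ vectors $u_b$. By (i), they are non-zero and pairwise linearly independent.

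Draw $m$ indices independently and uniformly from $[n] \smallsetminus E$. Their blocks are independent and distributed according to the weights $a_b$. By (ii), the set of indices drawn is stabbed if and only if the corresponding vectors $u_b$ have $0$ in their convex hull. By Lemma \ref{lemma: planar} and \eqref{eqn: theta}, this has probability at most $\theta_{d,m}$.

Each stabbed $m$-element subset of $[n] \smallsetminus E$ accounts for $m!$ of the $(n')^m$ possible outcomes. Adding the subsets which meet $E$, we obtain
\begin{equation}\label{eqn: upper}
s_m(X_n,\Lambda) \leq \theta_{d,m}\frac{n^m}{m!}+(2d-2)\binom{n-1}{m-1}
\end{equation}
for every $(d-2)$-flat $\Lambda$.

\subsubsection{The lower bound}

We use the equipartition theorem of Bukh, Matou\v{s}ek and Nivasch.

\begin{theorem}\cite[Corollary 5.1]{BMN}\label{thm: equipartition}
For every set $X$ of $n$ points in general position in $\R^d$, there are $2d-1$ hyperplanes through a common $(d-2)$-flat which divide $\R^d$ into $4d-2$ parts, each containing at least $n/(4d-2)-O(1)$ points of $X$.
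\end{theorem}

Let $\Lambda$ be this flat and project to $\R^2$ by $\pi$. The hyperplanes become $M$ lines through $0$, and each of them contains at most $d$ of the points. After discarding $O(1)$ points, we are left with $N=2Mq$ vectors, exactly $q$ in each of the $2M$ open sectors.

We bound from above the number $Y$ of $m$-element subsets of these vectors whose convex hull misses $0$. Missing $0$ is an open condition, so a small enough perturbation can only increase $Y$. We may therefore assume that the vectors are pairwise linearly independent.

Let $x_i$ and $y_i$ be the numbers of vectors to the left and to the right of the $i$-th one. By Lemma \ref{lemma: first vector},
\begin{equation}\label{eqn: missed}
Y=\frac12\sum_{i=1}^N \bigg[\binom{x_i}{m-1}+\binom{y_i}{m-1}\bigg] \leq \frac{1}{2(m-1)!}\sum_{i=1}^N \big(x_i^{m-1}+y_i^{m-1}\big).
\end{equation}

Rotate a line about $0$ through one pair of opposite sectors. In its initial and final positions it has $N/2$ vectors on each side. In between, it passes over $2q$ vectors, one at a time. If the $i$-th vector is the $s$-th to be passed, then
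$$
x_i,y_i \leq \frac N2+e, \qquad \text{where } e=\min(s-1,2q-s).
$$
The function
$$
G(e)=\Big(\frac N2+e\Big)^{m-1}+\Big(\frac N2-e\Big)^{m-1}
$$
is increasing on $[0,N/2]$. Since $x_i+y_i \leq N$, it follows that $x_i^{m-1}+y_i^{m-1} \leq G(e)$. As $s$ runs from $1$ to $2q$, the number $e$ takes each value $0,\ldots,q-1$ twice. So this pair of sectors contributes at most
$$
2\sum_{e=0}^{q-1}G(e) \leq 2\int_0^q G(e)\,de=\frac{2}{m}\bigg[\Big(\frac N2+q\Big)^m-\Big(\frac N2-q\Big)^m\bigg]=\frac{2N^m}{m}\,\Phi(1/M)
$$
to the last sum in \eqref{eqn: missed}. There are $M$ such pairs, and \eqref{eqn: theta} gives $Y \leq (1-\theta_{d,m})N^m/m!$. As $N=n-O(1)$,
\begin{equation}\label{eqn: lower}
s_m(X,\Lambda) \geq \binom Nm-Y \geq \theta_{d,m}\binom nm-O(n^{m-1}).
\end{equation}

Inequalities \eqref{eqn: upper} and \eqref{eqn: lower} give the first formula of Theorem \ref{thm: main}. For $m=3$,
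$$
\theta_{d,3}=1-\frac{3d^2-3d+1}{(2d-1)^2}=\frac{d(d-1)}{(2d-1)^2},
$$
and $c_{d,d-2}=\theta_{d,3}/6$ is the second. \qed

\end{document}
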